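\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title[Limit cycles and invariant algebraic curves]
{Uniqueness of limit cycles in quadratic systems with invariant algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real planar quadratic system with two distinct real
irreducible invariant algebraic curves has at most one limit cycle,
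algebraic or not, and that this cycle is hyperbolic. If there is a single
invariant curve, of any degree, then all limit cycles surround the same
focus. Uniqueness and hyperbolicity then still hold, except possibly when
the curve passes smoothly through a pair of nonreal equilibria. In
particular, if all equilibria are real, an algebraic limit cycle is the
only limit cycle of the system. The proof combines the local values of the
cofactor with a comparison of time integrals along nested periodic orbits.
The conjecture that a quadratic system has at most one algebraic limit
cycle remains open in the exceptional configuration.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}
\label{sec:intro}

We study the system
\begin{equation}\label{eq:system}
 \dot x=P(x,y),\qquad \dot y=Q(x,y),
\end{equation}
with $P,Q\in\R[x,y]$ of degree at most two. Its vector field is
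$\X=P\partial_x+Q\partial_y$, and its divergence is $D=P_x+Q_y$.
An \emph{equilibrium} is a common zero of $P$ and $Q$ in $\C^2$; it may be
real or nonreal. A \emph{limit cycle} is an isolated nonconstant periodic
orbit. The \emph{characteristic exponent} of a periodic orbit $\Gamma$ is
$\Lambda(\Gamma)=\int_\Gamma D\,dt$, and $\Gamma$ is \emph{hyperbolic} if
$\Lambda(\Gamma)\ne0$.

By an \emph{invariant algebraic curve} we mean a set
$C=\{F=0\}\subset\C^2$, where $F\in\R[x,y]$ is nonconstant and square-free
and
\[
 \X F=KF
\]
for a polynomial $K$, the \emph{cofactor}, which has degree at most one.
Irreducibility always refers to $\R[x,y]$, and $C$ need not have real
points. A limit cycle contained in an algebraic curve is called
\emph{algebraic}. It then lies on a unique irreducible invariant algebraic
curve; see \cite[Section~1]{CL}.

Cao and Llibre \cite{CL} proved that two nested limit cycles of
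\eqref{eq:system} cannot lie on distinct irreducible invariant algebraic
curves. Our first result needs no assumption on where the cycles lie.

\begin{maintheorem}\label{thm:two}
If system~\eqref{eq:system} has two distinct irreducible invariant
algebraic curves, then it has at most one limit cycle. If this cycle
exists, it is hyperbolic and all equilibria are real.
\end{maintheorem}

Our second result needs only one curve.

\begin{maintheorem}\label{thm:one}
Suppose that system~\eqref{eq:system} has an invariant algebraic curve $C$.
\begin{enumerate}
\item[(a)] All limit cycles surround the same equilibrium.
\item[(b)] There is at most one limit cycle, and it is hyperbolic, except
possibly in the following configuration: there are exactly two nonreal
equilibria, both are smooth points of $C$, and at each of them the cofactor
equals an eigenvalue of the linear part.
\end{enumerate}
\end{maintheorem}

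The degrees and the singularities of the curves are arbitrary in both
theorems. For algebraic limit cycles they have the following immediate
consequence.

\begin{corollary}\label{cor:algebraic}
Let $\Gamma$ be an algebraic limit cycle of system~\eqref{eq:system}.
If all equilibria are real, then $\Gamma$ is hyperbolic and is the only
limit cycle. In general, if there is a second limit cycle, then it is
nested with $\Gamma$, and the irreducible curve containing $\Gamma$ is the
only invariant algebraic curve.
\end{corollary}

It is conjectured that a quadratic system has at most one algebraic limit
cycle \cite{LV}. It is also an open question whether an algebraic and a
nonalgebraic limit cycle can coexist \cite[Section~1]{GG}.
Corollary~\ref{cor:algebraic} settles both questions for systems with only
real equilibria, and for non-nested cycles in every quadratic system.
We do not settle them in the exceptional configuration of
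Theorem~\ref{thm:one}(b). Both situations occur among the known examples
listed in \cite{GG}: the quartic family of Chavarriga, Llibre and Sorolla
has only real equilibria, whereas Qin's circle passes through two nonreal
ones.

The closest earlier results are the following. Two non-nested cycles on
distinct curves were excluded by Chavarriga, Garc\'ia and Sorolla
\cite{CGS,Sorolla}, and two nested ones in \cite{CL}. These theorems say
nothing about cycles off the curves, or about two cycles on one curve.
For two irreducible curves of degrees $n_1,n_2$, Gasull and Giacomini
\cite{GG} bounded the total number of limit cycles by
$2(\lfloor n_1/2\rfloor+\lfloor n_2/2\rfloor)+2$.
Theorem~\ref{thm:two} lowers this bound to one. They also record the
expectation that no limit cycle exists in that situation, which we do not
decide. For a single curve, uniqueness was known for lines \cite{Coppel89},
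for parabolas \cite{ZK}, and for all known families with an algebraic limit
cycle \cite{CGL,GG}. Llibre and Valls \cite{LV} studied the conjecture under
hypotheses on the singular points at infinity.

The proof works with the complementary cofactor $M=D-K$. Along each
periodic orbit, one of $K$ and $M$ has integral zero. Every combination
$\phi=\alpha K+\beta M$ with $\alpha,\beta\ge0$ therefore integrates to a
nonnegative multiple of the characteristic exponent, whether or not the
orbit lies on $C$. A local computation shows that such a combination
vanishes at each saddle and at each singular point of $C$. The key step,
Proposition~\ref{prop:comparison}, concerns an arbitrary affine function
vanishing at an equilibrium outside a nest. If all equilibria are real, its
time integral changes sign at most once as one moves outward through the
nest. Consecutive cycles then cannot have alternating stability.

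Several ingredients are borrowed. The cofactor integrals come from
\cite{GiacominiGrau}, and we read them as conditions on time averages, as
in \cite{GG,CL}. The local analysis follows Walcher \cite{Walcher}; see
also \cite{CGG}. Lemma~\ref{lem:twopoint} is a form of the two-point
criterion of \cite{CGL,CG}. Passing to a Li\'enard form through a pencil of
lines is a classical device for quadratic systems \cite{Coppel89}.
Comparing two cycles after subtracting a multiple of the restoring force
is Zhang Zhifen's idea \cite{Zhang}.

Besides the classical geometry in Lemma~\ref{lem:disk}, we use two
published theorems on quadratic systems.
\begin{enumerate}
\item[(L)] If \eqref{eq:system} has a real invariant line, it has at most
one limit cycle, and that cycle is hyperbolic; see \cite{Coppel89} and the
references in \cite[Section~1]{GG}.
\item[(V)] If $\X V=DV$ for a nonzero real polynomial $V$, then
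\eqref{eq:system} has no limit cycle \cite[Theorem~3]{CFL}.
\end{enumerate}

\paragraph{Organization of the proof.}
Section~\ref{sec:prelim} gathers the facts on periodic disks and cofactors.
Section~\ref{sec:test} locates the zeros of the combinations $\phi$.
Section~\ref{sec:comparison} proves the comparison result, which does not
involve the curve. Section~\ref{sec:nest} derives uniqueness around one
focus, and Section~\ref{sec:twonests} excludes limit cycles around two
foci. The theorems are assembled in Section~\ref{sec:completion}.

\section{Periodic disks and cofactor values}
\label{sec:prelim}

From now on the system has a limit cycle and an invariant algebraic curve
$C=\{F=0\}$ of degree $n$, possibly reducible, with cofactor $K$. We put
$M=D-K$. The existence of a limit cycle forces $\X$ to have degree two and
$P,Q$ to be coprime \cite[Section~2]{CL}.

Let $\E\subset\mathbb{CP}^2$ be the common zero set of the degree-two
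homogenizations of $P$ and $Q$. It consists of the equilibria and of the
common zeros at infinity of the quadratic parts $P_2,Q_2$. By B\'ezout's
theorem it has four points, counted with multiplicity. No line contains
three points of $\E$, since both homogenizations would vanish on it. We say
that an affine function \emph{vanishes at} a point of $\mathbb{CP}^2$ if its
degree-one homogenization does.

For a real line $\ell=0$, the restriction of $\X\ell$ to the line is a
polynomial of degree at most two. We regard it as a quadratic form on the
projective line and call its zeros \emph{contact points}. A noninvariant
line has at most two of them. Every point of $\E$ on the line is a contact
point. The point at infinity of the line is a contact point exactly when
$xQ_2-yP_2$ vanishes there.

\begin{lemma}[Periodic disks; {\cite{Coppel66}, \cite[Lemma~3.1]{CL}}]
\label{lem:disk}
Let $\Omega$ be the open disk bounded by a periodic orbit $\Gamma$. Then
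$\Omega$ is convex and contains the time average of $\Gamma$. It contains
exactly one equilibrium $e$, and the eigenvalues at $e$ are nonreal.
A line meeting $\Omega$ is crossed by $\Gamma$ twice, transversally and in
opposite directions.
\end{lemma}

Consequently, a line meeting $\Omega$ is not invariant and has exactly one
contact point in $\overline\Omega$, which lies in $\Omega$. In polar
coordinates centered at $e$, the angular velocity therefore has no zero on
$\overline\Omega$. Thus all periodic orbits around $e$ turn in the same
direction. The return map on a segment from $e$ to $\Gamma$ is analytic up
to both endpoints. If $e$ is surrounded by a limit cycle, every periodic
orbit around $e$ is then a limit cycle, and there is an innermost one,
$\Gamma_e$. We denote its open disk by $\Omega_e$. Since $e$ and $\Gamma_e$
cannot both attract or both repel,
\begin{equation}\label{eq:innermost}
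 D(e)\,\Lambda(\Gamma_e)\le0.
\end{equation}

\begin{lemma}[Cofactor integrals]\label{lem:integrals}
Let $\Gamma$ be a periodic orbit. Either $\Gamma\cap C=\emptyset$ and
$\int_\Gamma K\,dt=0$, or $\Gamma\subset C$ and $\int_\Gamma M\,dt=0$.
In the second case $\nabla F\ne0$ on $\Gamma$, and there is a rational
function $h$, finite and nonzero on $\Gamma$, with $\dot h=Mh$ along
$\Gamma$.
\end{lemma}
\begin{proof}
Off $C$ we have $K=\X\log|F|$. Let $\Gamma\subset C$. The singular set of
$C$ is finite and invariant, so it misses $\Gamma$. Hence $\X=hW$ on
$\Gamma$, where $W=(-F_y,F_x)$ and $h$ is rational. Let $\X'$ be the
Jacobian matrix. Differentiating $\X F=KF$ gives $\dot W=(\X'-M)W$ along
$\Gamma$, while $\dot\X=\X'\X$. Therefore $\dot h=Mh$, and integrating
$\dot h/h$ completes the proof.
\end{proof}

\begin{lemma}[Local cofactor values]\label{lem:local}
Let $\mathcal Y$ be an analytic vector field vanishing at $0\in\C^2$, with
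eigenvalues $\lambda,\nu$. Let $f$ be a square-free polynomial with
$\mathcal Yf=kf$, where $k$ is analytic.
\begin{enumerate}
\item[(i)] If $f(0)\ne0$, then $k(0)=0$.
\item[(ii)] If $0$ is a smooth point of $f=0$, then $k(0)\in\{\lambda,\nu\}$.
\item[(iii)] If $0$ is a singular point of $f=0$, then either
$k(0)=\lambda+\nu$, or $\lambda/\nu$ is a positive rational number and
$k(0)/(\lambda+\nu)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. In formal Poincar\'e--Dulac coordinates, $\mathcal Y$
commutes with its semisimple linear part
$S=\lambda x\partial_x+\nu y\partial_y$. Give $x^iy^j$ the weight
$i\lambda+j\nu$. Replacing $f$ by $\exp(g)f$ replaces $k$ by
$k+\mathcal Yg$. Choosing the formal series $g$ degree by degree, we remove
from $k$ all monomials of nonzero weight, without changing $k(0)$.

Now $\mathcal Y-k$ commutes with $S$, so it annihilates each weight
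component of $f$. The lowest homogeneous part of a nonzero component is an
eigenvector of the linear part of $\mathcal Y$ with eigenvalue $k(0)$.
Its weight is therefore $k(0)$. Thus every monomial of $f$ has weight
$k(0)$, which proves (ii).

In case (iii), if $xy$ occurs in $f$, then $k(0)=\lambda+\nu$. Suppose it
does not. The series $f$ is still square-free, so neither $x^2$ nor $y^2$
divides it. Hence it contains monomials $x^iy^j$ and $x^{i'}y^{j'}$ with
$i,j'\le1$ and $i',j\ge2$. Equality of their weights gives
$(i'-i)\lambda=(j-j')\nu$. Either $\lambda=\nu=k(0)=0$, or $\lambda/\nu$ is
a positive rational number. In the latter case $k(0)/\lambda\ge2$ and
$k(0)/\nu\ge2$, so $k(0)/(\lambda+\nu)\ge1$.
\end{proof}

We also need the values of $K$ and $M$ at infinity. Let $F_n$ be the
leading homogeneous part of $F$, and put
\[
 p(t)=P_2(1,t),\qquad H(t)=Q_2(1,t)-tp(t),\qquad f(t)=F_n(1,t).
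\]
Let $\widehat K(t)$ and $\widehat M(t)$ be the linear parts of $K$ and $M$
evaluated at $(1,t)$. The leading terms of $\X F=KF$ and of $D$ give
\begin{equation}\label{eq:top}
 Hf'+npf=\widehat Kf,\qquad \widehat K+\widehat M=H'+3p.
\end{equation}
Let $t_0$ be a root of $H$, and let $r\ge0$ be its multiplicity as a root
of $f$. Dividing by $f$ and letting $t\to t_0$, we obtain
\begin{equation}\label{eq:infinity}
 \widehat K=rH'+np,\qquad \widehat M=(1-r)H'+(3-n)p
 \qquad\text{at }t_0.
\end{equation}
A real linear change of coordinates makes any finite set of directions
nonvertical, so these formulas cover all directions.

\section{Test functions and nonreal equilibria}
\label{sec:test}

We call
\[
 \phi=\alpha K+\beta M,\qquad \alpha,\beta\ge0,\quad(\alpha,\beta)\ne(0,0),
\]
a \emph{test function}. By Lemma~\ref{lem:integrals}, every periodic orbit
$\Gamma$ satisfies
\begin{equation}\label{eq:test-orbit}
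 \int_\Gamma\phi\,dt\in\{\alpha\Lambda(\Gamma),\ \beta\Lambda(\Gamma)\}.
\end{equation}
Let $e$ be a real equilibrium with nonreal eigenvalues. The number $K(e)$
is real, and the ratio of the eigenvalues is not positive. By
Lemma~\ref{lem:local}, either $e\notin C$ and $K(e)=0$, or $e$ is a singular
point of $C$ and $M(e)=0$. Hence
\begin{equation}\label{eq:test-focus}
 \phi(e)\in\{\alpha D(e),\ \beta D(e)\}.
\end{equation}

\begin{lemma}[Test functions are not exact]\label{lem:exact}
No test function equals $\X\chi$ for an affine function $\chi$.
In particular, no test function vanishes identically.
\end{lemma}
\begin{proof}
Suppose that $\alpha K+\beta M=\X\chi$, and let $\Gamma$ be a limit cycle.
If $\beta=0$, then $F\exp(-\chi/\alpha)$ is a nonconstant analytic first
integral on $\R^2$, which is incompatible with a limit cycle.

Otherwise normalize $\beta=1$. Off $C$, the function
$|F|^{\alpha-1}\exp(-\chi)$ is the density of an invariant measure. The
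forward or the backward flow maps a thin one-sided collar of $\Gamma$ into
itself, omitting an open subset. This collar must have infinite measure.
Since $\nabla F\ne0$ on $\Gamma\cap C$, it follows that $\Gamma\subset C$
and $\alpha=0$. Thus $M=\X\chi$.

If $\chi$ is constant, then $\X F=DF$, contrary to (V). If not, $\chi$ is
nonconstant on $\Gamma$. By Lemma~\ref{lem:integrals}, $h$ is a nonzero
constant multiple of $\exp\chi$ on $\Gamma$. But two rational functions on
an algebraic curve satisfy a polynomial relation, and the exponential
function is not algebraic.
\end{proof}

\begin{lemma}[Zero lines of test functions]\label{lem:cross}
Let $e$ be surrounded by a limit cycle, and let $\phi$ be a test function.
Then $\phi(e)\int_{\Gamma_e}\phi\,dt\le0$. The function $\phi$ is
nonconstant, and the line $\phi=0$ meets $\Omega_e$.
\end{lemma}
\begin{proof}
The inequality follows from \eqref{eq:innermost}, \eqref{eq:test-orbit} and
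\eqref{eq:test-focus}. It shows that $\phi$ has a zero on the segment from
$e$ to the time average of $\Gamma_e$. This segment lies in $\Omega_e$, and
$\phi\not\equiv0$ by Lemma~\ref{lem:exact}.
\end{proof}

\begin{proposition}[Test functions at the points of $\E$]\label{prop:zeros}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] All points of $\E$ are real. Some test function vanishes at a
point $q\in\E$ that is not surrounded by a periodic orbit.
\item[(b)] The set $\E$ has exactly two nonreal points. They are finite,
they are smooth points of $C$, and at each of them $K$ equals an eigenvalue.
\end{enumerate}
\end{proposition}
\begin{proof}
Some test function vanishes at $q\in\E$ whenever one of the values $K(q)$,
$M(q)$ is zero or their ratio is a negative real number. At infinity these
values are read from the linear parts.

If $q$ is at infinity, then $p(t_0)=0$ in \eqref{eq:infinity}. The two
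values are $rH'(t_0)$ and $(1-r)H'(t_0)$ with $r$ a nonnegative integer, so
the condition holds. If $q$ is finite and is off $C$ or singular on $C$,
the condition holds by Lemma~\ref{lem:local}(i) and (iii). At a smooth
point of $C$, the values $K(q)$ and $M(q)$ are the two eigenvalues. The
condition then holds if $q$ is degenerate or is a real saddle.

Suppose that all points of $\E$ are real. If they are all finite and
nondegenerate, there are four of them, and the Euler--Jacobi formula
$\sum_q1/\det\X'(q)=0$ shows that one is a saddle. Thus $\E$ always
contains a point at infinity, a degenerate equilibrium or a saddle. By
Lemma~\ref{lem:disk} no periodic orbit surrounds it. This gives (a).

Now let $q\in\E$ be nonreal. Since $\E$ has a real point, $q$ and $\bar q$
are its only nonreal points. If a test function vanished at $q$, its zero
line would have the contact points $q$ and $\bar q$. By
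Lemma~\ref{lem:cross} it would have a third one in a periodic disk, which
is impossible. Hence $q$ is a finite smooth point of $C$, and
Lemma~\ref{lem:local}(ii) gives (b).
\end{proof}

\section{Comparison of nested periodic orbits}
\label{sec:comparison}

The curve $C$ plays no role in this section. We fix an equilibrium $e$
surrounded by a periodic orbit.

\begin{lemma}[A line through two points of $\E$]\label{lem:twopoint}
Let $\ell$ be a nonzero real affine function vanishing at $e$ and at a real
point $q\in\E\setminus\{e\}$. There are a nonzero real linear form $Z$ and
a real affine function $\ell^*$ such that $\X Z=\ell\,\ell^*$. The function
$\ell^*$ has no zero on any closed periodic disk around $e$.

If $\ell^*$ is nonconstant and there is no real invariant line, then
$\int_\Gamma\ell\,dt$ is nonzero and has the same sign for all periodic
orbits $\Gamma$ around $e$.
\end{lemma}
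\begin{proof}
On the projective line $\ell=0$, the homogenizations of $P$ and $Q$ are
quadratic forms with two common zeros. They are linearly dependent there,
which gives $Z$ and $\ell^*$. Since $\X'(e)$ is invertible,
$\ell^*(e)\ne0$.

Along the line $\ell^*=0$ the field is parallel to $\ker Z$. So either this
line is invariant, or all its finite contact points are equilibria. A line
meeting a closed periodic disk is not invariant and has a contact point in
that disk. The only equilibrium there is $e$, so $\ell^*=0$ misses the disk.

Finally, Green's formula gives
\[
 \int_\Gamma\ell\,dt=\oint_\Gamma\frac{dZ}{\ell^*}
 =\pm\iint_\Omega\frac{dZ\wedge d\ell^*}{(\ell^*)^2},
\]
where the sign depends only on the direction of rotation around $e$.
If $dZ\wedge d\ell^*=0$ and $\ell^*$ is nonconstant, then $\X\ell^*$ is a
multiple of $\ell\,\ell^*$, and $\ell^*=0$ is an invariant line.
\end{proof}

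\begin{lemma}[A Li\'enard form]\label{lem:lienard}
Suppose that all points of $\E$ are real, and let $\phi$ be a real affine
function vanishing at a point $q\in\E\setminus\{e\}$. On a neighborhood of
any closed periodic disk around $e$ there are analytic coordinates $(u,v)$
with the following properties.
\begin{enumerate}
\item[(i)] The level sets of $u$ are straight lines, and $u(e)=0$. On each
of them $\dot u$ is a nonconstant affine function of the position.
\item[(ii)] $\dot v=uG(u)$, where $G$ is analytic and positive.
\item[(iii)] There are constants $\pi_0,\pi_1,\pi_2$, with
$\pi_0G(0)=\phi(e)$, such that
\[
 \int_\gamma\phi\,dt=\int_\gamma G(u)(\pi_0+\pi_1u+\pi_2u^2)\,dt
\]
for every orbit arc $\gamma$ whose endpoints have the same coordinate $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell_1=0$ be the line through $e$ and $q$. Lemma~\ref{lem:twopoint}
gives $\X Z=\ell_1\ell_0$, and we may take $\ell_0>0$ on the disk. Consider
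the projective line $\ell_0=0$, which is the line at infinity if $\ell_0$ is
constant. One component of the homogenized field vanishes on it and the
other has a zero on it. Hence it contains a point $o\in\E$. This point
differs from $e$ and is real by hypothesis.

Let $\ell_2=0$ be the line through $e$ and $o$, and write
$\X Z'=\ell_2\ell_3$ in the same way. If $o=q$, we take $\ell_2=\ell_1$ and
$\ell_3=\ell_0$. If $o\ne q$, then $\ell_2$ does not vanish at $q$, because
no three points of $\E$ are collinear; so $\ell_3$ vanishes at $q$. In both
cases $\ell_0(e)\ell_3(e)\ne0$. It follows that $\ell_1,\ell_3$ span the
affine functions vanishing at $q$, and that $\ell_0,\ell_2$ span those
vanishing at $o$.

Put $u=\ell_2/\ell_0$; its level sets are the lines through $o$. If $o$ is
finite, put $\rho=\ell_0$ and $w=\log\rho$. If $o$ is at infinity, let
$\rho=w$ be a linear form that does not vanish at $o$. Then $(u,w)$ are
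coordinates on $\{\ell_0>0\}$. The field $E=\partial_w$ is the radial field
$z\mapsto z-o$ in the first case and a constant field in the second. In
either case $EZ$ and $EZ'$ are affine functions vanishing at $o$.

The functions $\dot u$, $\dot w$ and $\phi$ are affine in $\rho$, with
coefficients analytic in $u$. For finite $o$ this holds because $\X(o)=0$.
For infinite $o$ it holds because $P$ and $Q$ contain no term in $\rho^2$.
A level line of $u$ that meets the closed disk is not invariant and has a
contact point in the disk. On such a line $\dot u$ is thus a nonconstant
affine function of $\rho$, with a single zero $z(u)$. This proves (i).
The point $z(u)$ depends analytically on $u$, and $z(0)=e$.

Set $\psi(u)=\dot w(z(u))$. There are analytic functions $b,c$ of $u$ with
\begin{equation}\label{eq:reduce}
 \dot w=\psi(u)+b(u)\dot u,\qquad \phi=\phi(z(u))+c(u)\dot u.
\end{equation}
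At $z(u)$ we have $\X=\psi(u)E$. Hence $\ell_1\ell_0=\psi\,EZ$ and
$\ell_2\ell_3=\psi\,EZ'$ at that point. Dividing by $\ell_0$, we find
constants $c_1,\dots,c_4$ such that
\begin{equation}\label{eq:contact}
 \ell_1(z(u))=\psi(u)(c_1+c_2u),\qquad
 u\,\ell_3(z(u))=\psi(u)(c_3+c_4u).
\end{equation}

The function $\psi$ vanishes only where $z(u)$ is an equilibrium, that is,
at $u=0$. This zero is simple by the second identity in
\eqref{eq:contact}, since $\ell_3(e)\ne0$. Thus $\psi=\pm uG(u)$ with
$G>0$, and $v=\pm\bigl(w-\int_0^ub\bigr)$ satisfies (ii). As $\phi$ is a
combination of $\ell_1$ and $\ell_3$, equations~\eqref{eq:contact} show that
$\phi(z(u))/G(u)$ is a polynomial of degree at most two. The term
$c(u)\dot u$ in \eqref{eq:reduce} integrates to zero along $\gamma$, which
proves (iii).
\end{proof}

\begin{proposition}[Comparison of time integrals]\label{prop:comparison}
Suppose that all points of $\E$ are real. Let $\phi$ be a real affine
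function that vanishes at a point of $\E\setminus\{e\}$ and satisfies
$\phi(e)<0$. Let $\Gamma$ be a periodic orbit around $e$ with
$\int_\Gamma\phi\,dt\ge0$.
\begin{enumerate}
\item[(a)] Every periodic orbit $\Gamma'$ surrounding $\Gamma$ satisfies
$\int_{\Gamma'}\phi\,dt>0$.
\item[(b)] Suppose that $\Lambda(\Gamma)=0$. There is a transversal segment
with an analytic coordinate $s$, zero on $\Gamma$ and positive outside,
with the following property. If $\gamma_s$ is the orbit arc from $s$ to its
first return $\Pi(s)$, then $\int_{\gamma_s}\phi\,dt\ge cs$ for some $c>0$
and all small $s>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:lienard} to the disk of $\Gamma'$ in case (a), and to
that of $\Gamma$ in case (b). In case (b) take the transversal on the line
$u=0$. Let $\gamma$ denote $\Gamma'$ or $\gamma_s$, respectively.

Let $[u_-,u_+]$ be the range of $u$ on $\Gamma$, and put
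$\sigma=-u_-u_+>0$. Define
\[
 \Psi(u)=G(u)(u-u_-)(u_+-u).
\]
Then $\int_\Gamma\Psi\,dt>0$. We claim that
\begin{equation}\label{eq:strip}
 \int_\gamma\Psi\,dt\le\int_\Gamma\Psi\,dt.
\end{equation}
Indeed, $\Psi\le0$ outside the strip $u_-<u<u_+$. Each level line in this
strip has its contact point inside $\Gamma$. The arc $\gamma$ crosses the
strip once on each side of $\Gamma$, farther from the contact points than
$\Gamma$ does. By Lemma~\ref{lem:lienard}(i), $|\dot u|$ is larger on
$\gamma$ than at the corresponding point of $\Gamma$. Writing
$dt=|du|/|\dot u|$ gives \eqref{eq:strip}.

There are constants $\kappa,\kappa'$ such that
\[
 G(u)(\pi_0+\pi_1u+\pi_2u^2)
 =\frac{\pi_0}{\sigma}\Psi(u)+\kappa u^2G(u)+\kappa'uG(u).
\]
By Lemma~\ref{lem:lienard}(ii), $\int_\gamma uG\,dt$ is the increment
$\Delta v(\gamma)$ of $v$ along $\gamma$. Likewise
$\int_\gamma u^2G\,dt=\int_\gamma u\,dv$ is the area $A(\gamma)$ enclosed
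by $\gamma$ in the coordinates $(u,v)$. Here $\gamma_s$ is closed up by a
segment of $u=0$. Therefore
\begin{equation}\label{eq:decomposition}
 \int_\gamma\phi\,dt=\frac{\pi_0}{\sigma}\int_\gamma\Psi\,dt
 +\kappa A(\gamma)+\kappa'\Delta v(\gamma),
\end{equation}
and the same formula holds for $\Gamma$.

For $\Gamma$ the last term is zero, the first term is negative because
$\pi_0<0$, and the sum is nonnegative. Hence $\kappa>0$. Subtracting the two
formulas and using \eqref{eq:strip}, we obtain
\[
 \int_\gamma\phi\,dt\ge\int_\Gamma\phi\,dt
 +\kappa\bigl(A(\gamma)-A(\Gamma)\bigr)+\kappa'\Delta v(\gamma).
\]
For $\gamma=\Gamma'$ this proves (a). In case (b) we have
$\Pi(s)-s=O(s^2)$, so $\Delta v(\gamma_s)=O(s^2)$. The region between
$\Gamma$ and $\gamma_s$ contains a flow box of fixed length and of width
comparable to $s$. Thus $A(\gamma_s)-A(\Gamma)$ is at least a positive
multiple of $s$, and (b) follows.
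\end{proof}

\section{Uniqueness around one focus}
\label{sec:nest}

\begin{proposition}[Uniqueness and hyperbolicity in a nest]\label{prop:nest}
Suppose that all points of $\E$ are real and that there is no real
invariant line. If $e$ is surrounded by a limit cycle, then $\Gamma_e$ is
the only periodic orbit around $e$, and it is hyperbolic.
\end{proposition}
\begin{proof}
It suffices to show that all periodic orbits around $e$ have nonzero
characteristic exponents of the same sign. Indeed, two consecutive simple
zeros of the displacement function have derivatives of opposite signs.
By Proposition~\ref{prop:zeros}(a), some test function
$\phi=\alpha K+\beta M$ vanishes at a point of $\E\setminus\{e\}$.

Suppose first that $\phi(e)=0$, and apply Lemma~\ref{lem:twopoint} with
$\ell=\phi$. The factor $\ell^*$ is nonconstant by Lemma~\ref{lem:exact}.
Thus $\int_\Gamma\phi\,dt$ is nonzero and has the same sign for all
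periodic orbits around $e$. By \eqref{eq:test-orbit}, so does
$\Lambda(\Gamma)$.

Now let $\phi(e)\ne0$. Reversing time changes the signs of $K$, $M$ and
$D$, so we may assume that $\phi(e)<0$. Then $D(e)<0$ by
\eqref{eq:test-focus}. It follows that $\Lambda(\Gamma_e)\ge0$ and
$\int_{\Gamma_e}\phi\,dt\ge0$. By Proposition~\ref{prop:comparison}(a) and
\eqref{eq:test-orbit}, every other periodic orbit around $e$ has a positive
exponent.

It remains to exclude $\Lambda(\Gamma_e)=0$. In that case use the
transversal of Proposition~\ref{prop:comparison}(b), and write
$\Pi(s)=s+as^2+O(s^3)$. Liouville's formula gives
\[
 \int_{\gamma_s}D\,dt=\log\Pi'(s)+O\bigl(\Pi(s)-s\bigr)=2as+O(s^2).
\]
By Lemma~\ref{lem:integrals}, the restriction of $F$ to the transversal is
either nonzero at $s=0$ or has a simple zero there. Therefore
\[
 \int_{\gamma_s}K\,dt=\log\frac{F(\Pi(s))}{F(s)}=
 \begin{cases}
  O(s^2),&\Gamma_e\cap C=\emptyset,\\
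  as+O(s^2),&\Gamma_e\subset C.
 \end{cases}
\]
So $\int_{\gamma_s}\phi\,dt$ equals $2\beta as+O(s^2)$ in the first case
and $(\alpha+\beta)as+O(s^2)$ in the second.
Proposition~\ref{prop:comparison}(b) forces $a>0$.

Then $\Pi(s)>s$ for small $s<0$, so the orbits just inside $\Gamma_e$ move
outward. The orbits near $e$ move inward, because $D(e)<0$. The return map
therefore has a fixed point between $e$ and $\Gamma_e$, contrary to the
choice of $\Gamma_e$.
\end{proof}

\section{Exclusion of two nests}
\label{sec:twonests}

\begin{proposition}[A single nest]\label{prop:twonests}
Limit cycles cannot surround two different equilibria.
\end{proposition}
\begin{proof}
Suppose that $e\ne e'$ are both surrounded by limit cycles. By (L) there is
no real invariant line, so $n\ge2$. The disks $\Omega_e$ and $\Omega_{e'}$
are disjoint. By Lemma~\ref{lem:cross}, the zero line of any test function
meets both. It has one contact point in each disk, and hence no others.
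This has two consequences.

First, no test function vanishes at a point of $\E\setminus\{e,e'\}$.
By Proposition~\ref{prop:zeros},
\[
 \E=\{e,e',q,\bar q\},
\]
where $q$ is finite and nonreal. Second, no test function vanishes at a
real point at infinity where $xQ_2-yP_2=0$. In the notation of
\eqref{eq:infinity}, this says that
\begin{equation}\label{eq:positive}
 \widehat K(t_0)\widehat M(t_0)>0
 \qquad\text{at every real root $t_0$ of $H$.}
\end{equation}

\emph{Step 1: the case $n=2$.}
Let $\ell=0$ be the line through $e$ and $e'$. The factor $\ell^*$ in
Lemma~\ref{lem:twopoint} is nonconstant, since $\E$ has no point at
infinity. So $\ell$ has a nonzero integral along both $\Gamma_e$ and
$\Gamma_{e'}$. If $C$ avoids $e$ and $e'$, then $K$ is a nonzero multiple of
$\ell$. By Lemma~\ref{lem:integrals} both cycles lie on the conic $C$,
which is impossible.

We may therefore assume that $e\in C$. Then $e$ is a singular point of $C$,
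so $C$ is the union of two nonreal conjugate invariant lines through $e$.
Let $g=0$ be one of them, with $\X g=K_gg$; thus
$K=2\operatorname{Re}K_g$. The function $\log g$ is single-valued on
$\overline{\Omega_{e'}}$. Hence $K_g$ vanishes at $e'$ and at the time
average of $\Gamma_{e'}$. These two real points are distinct, because
$\ell$ does not vanish at the second. So $K_g$ is a complex multiple of a
real affine function, and $K$ is a multiple of $K_g$. The line $g=0$ misses
one of $q,\bar q$, and $K_g$ vanishes at that point. The test function $K$
then vanishes there too, a contradiction.

\emph{Step 2: the points at infinity when $n\ge3$.}
If $H'(t_0)=0$ at a real root of $H$, then \eqref{eq:infinity} gives
$\widehat K\widehat M=n(3-n)p^2\le0$ there, contrary to
\eqref{eq:positive}. Thus $H\not\equiv0$. In generic linear coordinates,
$f$ has degree $n$, and $H$ has degree three with simple roots
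$t_1,t_2,t_3$. By \eqref{eq:top}, every root of $f$ is among them. Let
$r_j$ be the multiplicity of $t_j$ in $f$, and put
\[
 a_j=-p(t_j)/H'(t_j).
\]
These numbers are nonzero, since $\E$ has no point at infinity.

In the chart $t=y/x$, $\omega=1/x$, the field $\omega\X$ is polynomial. Its
eigenvalues at $(t_j,0)$ are $H'(t_j)$ and $-p(t_j)$, with ratio $a_j$. The
square-free polynomial $\omega^{n+1}F(1/\omega,t/\omega)$ defines the union
of the closure of $C$ with the line at infinity. By \eqref{eq:infinity}, its
cofactor at $(t_j,0)$ is $r_jH'(t_j)-p(t_j)$. If $r_j\ge1$, this union is
singular at that point. Lemma~\ref{lem:local}(iii) therefore gives
\begin{equation}\label{eq:resonant}
 r_j\ge2\quad\Longrightarrow\quad a_j\text{ is a positive rational number.}
\end{equation}

At a real saddle at infinity we have $a_j<0$, so $r_j\le1$. If $r_j=1$,
then
\[
 \widehat K(t_j)\widehat M(t_j)=H'(t_j)^2(1-na_j)(n-3)a_j\le0,
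\]
contrary to \eqref{eq:positive}. Hence $r_j=0$ at every such saddle.

The indices of the singular points in $\mathbb{RP}^2$ add up to one, and
$e,e'$ contribute two. After relabeling, there are two possibilities.
\begin{enumerate}
\item[(I)] The root $t_1$ is a node and $t_2,t_3$ are saddles. Then
$r_2=r_3=0$.
\item[(II)] The root $t_1$ is a saddle and $t_3=\bar t_2$ is nonreal. Then
$r_2=r_3=n/2\ge2$, so $a_2=a_3$ by \eqref{eq:resonant} and conjugation.
\end{enumerate}
In both cases $(r_2,r_3)$ is a multiple of $(a_2,a_3)$.

\emph{Step 3: a line meeting both disks.}
Put $\xi=y-t_1x$. The quadratic part of $\X\xi$ is $\xi L$, where $L$ is the
linear form with $L(1,t)=p(t)+H(t)/(t-t_1)$. For $j=2,3$, equations
\eqref{eq:infinity} give
\[
 L(1,t_j)=-a_jH'(t_j),\qquad \widehat K(t_j)=(r_j-na_j)H'(t_j).
\]
By Step 2, the linear part of $K$ is a multiple of $L$. Moreover
$\widehat K(t_1)\ne0$ by \eqref{eq:positive}, so $\xi$ and $K$ are affine
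coordinates. After adding a constant to $\xi$, we have
\[
 \dot\xi=\xi(b_2K+b_1)+b_0,\qquad b_2\ne0.
\]
Here $b_0\ne0$, because there is no invariant line. The flow crosses
$\xi=0$ in one direction only, so $\xi$ has no zero on any closed periodic
disk. There we may write
\[
 b_2K=\dot\xi/\xi+R(\xi),\qquad R(\xi)=-b_1-b_0/\xi.
\]
Lemma~\ref{lem:cross}, applied to $K$, gives
$R(\xi(e))\int_{\Gamma_e}R(\xi)\,dt\le0$. Since $R$ is strictly monotone on
the range of $\xi$ over $\overline{\Omega_e}$, it vanishes somewhere in
$\Omega_e$. The same holds for $\Omega_{e'}$. But $R$ has at most one zero
$\xi_0$, so the line $\xi=\xi_0$ meets both disks. It has a contact point
in each of them and a third one at infinity. This is impossible.
\end{proof}

\section{Completion of the proofs}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that there is a limit cycle. Part (a) is
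Proposition~\ref{prop:twonests}. For (b), suppose that the exceptional
configuration does not occur. By Proposition~\ref{prop:zeros}, all points
of $\E$ are real. If there is a real invariant line, the conclusion is (L).
Otherwise it follows from (a) and Proposition~\ref{prop:nest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $F_1=0$ and $F_2=0$ be the two curves, and suppose that there is a limit
cycle. Assume that $q$ is a nonreal equilibrium. We apply
Proposition~\ref{prop:zeros} to $F_1$, to $F_2$ and to the square-free
product $F_1F_2$. The first two applications give $F_1(q)=F_2(q)=0$. The
third says that $q$ is a smooth point of $F_1F_2=0$, a contradiction.
Hence all equilibria are real, and Theorem~\ref{thm:one}(b) applies.
\end{proof}

In the exceptional configuration, the point $o$ in the proof of
Lemma~\ref{lem:lienard} is nonreal, and the real pencil of lines used there
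does not exist. We do not know whether Proposition~\ref{prop:comparison}
remains true in that case. Any quadratic system with an algebraic limit
cycle and a second limit cycle must have this configuration, a single
invariant algebraic curve and a single nest.

\end{document}
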